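\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Rank}{\mathit{rank}}
\newcommand{\Prev}{\mathit{prev}}
\newcommand{\Nil}{\mathbf{nil}}

\title{Compact On-Line Lempel-Ziv Factorization\\ from Static Indexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof that the Lempel-Ziv factorization of a string of
length $N$ over an alphabet of size $\sigma$ can be computed on-line in
$O(N\log N)$ time and $O(N\log\sigma)$ bits. Earlier proofs rest on dynamic
orthogonal range reporting (Yamamoto et al.\ 2014) or on a dynamic compressed
text index (Policriti \& Prezza 2015). Ours needs neither. We cover the text by
about $\log_\sigma N$ windows. They are short enough that the current one can
have an ordinary uncompressed index, and few enough that each new character can
be looked up separately in a static index of every earlier one. The few factors
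that are too long for the windows are found by Morris-Pratt matching.
\end{abstract}

\section{Introduction}

The Lempel-Ziv (LZ) factorization~\cite{LZ76,LZ77} greedily cuts a string into
pieces that have occurred before, and is a basic tool in compression and string
processing. Let $N$ be the length of the string and $\sigma$ the size of the
alphabet. In the \emph{on-line} setting, the factorization has to be kept up to
date while the string is being read. A suffix tree or a Directed Acyclic Word
Graph (DAWG)~\cite{Blumer} does this in $O(N\log\sigma)$ time, but it occupies
$\Theta(N\log N)$ bits. The difficulty is to stay within $O(N\log\sigma)$ bits,
the size of the text. In that space, Okanohara and Sadakane~\cite{OS} obtained
$O(N\log^3N)$ time, Starikovskaya~\cite{Star} obtained $O(N\log^2N)$, and
Yamamoto, I, Bannai, Inenaga and Takeda~\cite{YIBIT} obtained $O(N\log N)$.
(See~\cite{KK} for a recent account.)

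Yamamoto et al.\ build a DAWG over word-sized blocks of characters and attach a
dynamic two-dimensional range reporting structure~\cite{Blelloch} to its states.
They follow each factor in all alignments with the blocks, and use further
structures to find and locate factors shorter than a block. The simplest later
proof that we know of is by Policriti and Prezza~\cite{PP}, who maintain a dynamic
FM-index and also reduce the space to an entropy bound. Their algorithm is short
to state, but it needs a compact string that supports insertions and rank queries
in $O(\log N)$ time for every alphabet size. The textbook solution, a wavelet tree
of dynamic bit arrays, loses a factor of $\log\sigma$. Removing this factor is a
substantial result in itself: the structure of Navarro and Nekrich~\cite{NN} uses
pointers between wavelet tree levels, dynamic partial sums and split-find
structures.

In this paper we prove the theorem of Yamamoto et al.\ without any dynamic rank,
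select or range searching structure. The idea is that $O(\log N)$ time per
character pays for one search step in each of $\log_\sigma N$ separate
\emph{static} indexes, at $O(\log\sigma)$ time each. Each index then covers so
little text that it can be built from a plain suffix array, and it is never
updated or merged. We use only two results without proof, on-line DAWG
construction and suffix sorting, both in their classical uncompressed forms.
Every step that saves space is proved here.

\section{Preliminaries}

Let $S=S[1..N]$ be a string over $\Sigma=\{1,\ldots,\sigma\}$, where
$2\le\sigma\le N$. We write $S[i..j]$ for the substring from position $i$ to
position $j$, which is empty if $j<i$. A string $P$ \emph{occurs at} $i$ if
$S[i..i+|P|-1]=P$. A \emph{previous occurrence} of $S[p..t]$ is an occurrence at a
position smaller than $p$; it may overlap $S[p..t]$. An integer $d$ with
$1\le d\le|P|$ is a \emph{period} of $P$ if $P[d+1..|P|]$ is a prefix of $P$.

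We use the word RAM, and logarithms are binary. In space bounds, a \emph{word}
means $\Theta(\log N)$ bits. Put $r=\lceil\log_\sigma N\rceil$ and
$n=\lceil N/r\rceil$. Then $\log N=O(n)$, and
\begin{equation}\label{eq:par}
  r\log\sigma=\Theta(\log N),\qquad
  n\log N=O(N\log\sigma),\qquad
  N\le rn=O(N).
\end{equation}
In particular, we can afford $O(n)$ words, as well as a packed copy of the text
read so far.

\subsection{LZ Factorization}\label{sec:lz}

As in~\cite{YIBIT}, we consider the \emph{s-factorization}. It cuts $S$ from left
to right: the factor starting at $p$ is the longest nonempty $S[p..t]$ that has a
previous occurrence, or the character $S[p]$ if there is none. A factor is
represented by its length and a previous occurrence in the first case, and by the
character in the second.

Let the \emph{query} $\Prev(p,t)$ return a previous occurrence of $S[p..t]$, or
$\Nil$ if none exists. A new character either extends the last factor or starts a
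new one. Hence the following loop, started with $p=1$, computes the factorization
on-line. For $t=1,\ldots,N$:
\begin{enumerate}
\item Read $S[t]$ and set $s\gets\Prev(p,t)$.
\item If $s=\Nil$ and $p<t$, set $p\gets t$ and $s\gets\Prev(t,t)$.
\item Report $S[p..t]$ as the last factor of $S[1..t]$, with previous occurrence
  $s$ (or as a new character if $s=\Nil$).
\end{enumerate}
Finished factors go to the output.\footnote{They could also be kept within the
space bound, as there are only $O(N/\log_\sigma N)$ of them~\cite{LZ76}.}
There are at most $2N$ queries. The string of each query is either a single
character, or the string of the preceding query extended by one character.

\subsection{Tools}

\begin{theorem}[Blumer et al.~\cite{Blumer}]\label{thm:dawg}
The DAWG of a string $W$ over $\Sigma$, with its suffix links, can be built
on-line in $O(|W|\log\sigma)$ total time and $O(|W|)$ words.
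\end{theorem}

We use the DAWG for one standard purpose. After each character, it gives in
constant time the length of the \emph{longest repeated suffix} of $W$, that is, the
longest suffix that also occurs earlier in $W$, and the end position of its first
occurrence. This suffix is the longest string of the state to which the suffix
link of the sink points, and the two numbers are recorded in each state when it is
created.

\begin{theorem}[Manber and Myers~\cite{MM}]\label{thm:sa}
The suffixes of a string of length $m$ can be sorted in $O(m\log m)$ time and
$O(m)$ words.
\end{theorem}

For a bit array $B$, let $\Rank(B,i)$ be the number of ones in $B[1..i]$. We need
it only for static arrays of length $O(n)$. Cut $B$ into pieces of
$\lceil\frac12\log N\rceil$ bits and store the number of ones before each piece,
in $O(n)$ time and bits. Ones inside a piece are counted with a table of
$O(\sqrt N)$ words, shared by all arrays. This gives $\Rank$ in constant time
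(cf.~\cite{Jacobson}).

\section{On-line LZ Factorization with Static Indexes}

\begin{theorem}\label{thm:main}
The s-factorization of a string of length $N$ over $\Sigma$ can be computed
on-line and deterministically in $O(N\log N)$ time and $O(N\log\sigma)$ bits of
space. The factorization, including the previous occurrences, is up to date after
every character.
\end{theorem}

Call a query with string $P=S[p..t]$ \emph{short} if $|P|\le n$, and \emph{long}
otherwise. Reading nothing beyond $S[t]$, and within the bounds of the theorem, we
will
(1) decide which short queries have a previous occurrence
(Lemma~\ref{lem:short}),
(2) answer the long queries (Lemma~\ref{lem:long}), and
(3) find the occurrences for the short queries (Lemma~\ref{lem:locate}).
With the loop of Section~\ref{sec:lz}, this proves Theorem~\ref{thm:main}.

The closest earlier algorithm in design is the off-line one of K\"arkk\"ainen,
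Kempa and Puglisi~\cite{KKP}. It too cuts the text into blocks, holds an
uncompressed index of one block at a time, and passes factors that run beyond a
block to a small-space pattern matcher. However, it runs the earlier text through
the index of the current block, so that block must be known in advance. We
exchange the roles and run the current factor through indexes of the earlier
blocks. Keeping new data in an uncompressed index and old data in static
compressed ones is how Munro, Nekrich and Vitter~\cite{MNV} avoid dynamic rank
queries for document collections. The individual components below are also known,
and are credited where they appear. Our contribution is to show that they suffice
for Theorem~\ref{thm:main}.

We use $N$ only as an upper bound on the length of the input. If none is given, we
start with the bound $\sigma$ and, as in~\cite{YIBIT}, double it and reprocess the
stored text whenever it is exceeded. The costs form a geometric series.

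\subsection{Algorithm for $|P|\le n$}\label{sec:short}

We first describe a static index for a string $W$ of length $m\le 2n$. It is the
FM-index~\cite{FM} of the reverse of $W$, stored as a wavelet matrix~\cite{CNO}.

Sort the $m+1$ prefixes of $W$ in the lexicographic order of their reversals. Let
$A[i]$ be the length of the $i$th prefix, which we say is in \emph{row} $i$. Let
$L[i]=W[A[i]+1]$ be the character following it, with the convention $W[m+1]=0$.
For $0\le c\le\sigma$ and $0\le i\le m+1$, define
\[
  F(c,i)=|\{h : L[h]<c\}|+|\{h\le i : L[h]=c\}|.
\]
A stable sort of $L$ moves its $i$th entry to position $F(L[i],i)$. The prefixes
are ordered by the same rule: the empty prefix comes first, like the entry $0$,
and the others are ordered by their last character, with ties broken by the row of
the prefix that is one shorter. Therefore
\begin{equation}\label{eq:next}
  A[F(L[i],i)]=(A[i]+1)\bmod(m+1).
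\end{equation}
The prefixes that end with a string $P$ fill an interval $(x,y]$ of rows, the
\emph{interval of $P$}, and $P$ occurs in $W$ iff $x<y$. The empty string has
interval $(0,m+1]$. For $c\in\Sigma$, the prefixes ending with $Pc$ are the
extensions of those in rows $i\in(x,y]$ with $L[i]=c$. So, by~\eqref{eq:next},
\begin{equation}\label{eq:step}
  \text{the interval of $Pc$ is }(F(c,x),F(c,y)].
\end{equation}

\begin{lemma}\label{lem:index}
In $O(n\log N)$ time and $O(n)$ words of temporary space, we can build an index of
$O(n\log\sigma)$ bits that returns any $L[i]$ or $F(c,i)$ in $O(\log\sigma)$ time.
\end{lemma}
\begin{proof}
Compute $A$ by applying Theorem~\ref{thm:sa} to the reverse of $W$, and store $L$.
Radix sort a copy of $L$ in $\lceil\log(\sigma+1)\rceil$ passes, from the least
significant bit. Pass $d$ stably moves the entries whose $d$th bit is $0$ in front
of the others. Keep the array $B_d$ of the $d$th bits, in the order they have just
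before pass $d$, with rank support and its number $z_d$ of zeros. Discard $A$ and
the copy.

To evaluate $F(c,i)$, imagine an extra entry $c$ placed after the first $i$
entries of $L$. Stable sorting leaves exactly $F(c,i)$ entries in front of it. If
$j$ entries are in front of it before pass $d$, then afterwards there are
$j-\Rank(B_d,j)$ if the $d$th bit of $c$ is $0$, and $z_d+\Rank(B_d,j)$ otherwise.
Starting from $j=i$, we thus obtain $F(c,i)$ in constant time per pass.
\qed
\end{proof}

Now let \emph{phase} $k$ consist of the positions $t$ with $(k-1)n<t\le kn$. There
are at most $r$ phases. The \emph{window} $W_k$ is the part of $S$ in phases $k-1$
and $k$ (only phase $1$ if $k=1$). A substring of length at most $n$ that ends in
phase $k$ lies inside $W_k$. During phase $k$, we call $W_1,\ldots,W_{k-1}$
\emph{closed}, and we call the part of $W_k$ read so far the \emph{open} window.

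\begin{lemma}\label{lem:short}
In $O(N\log N)$ total time and $O(N\log\sigma)$ bits, we can decide on-line for
every short query whether its string has a previous occurrence.
\end{lemma}
\begin{proof}
Keep the index of Lemma~\ref{lem:index} for each closed window, and the DAWG of the
open window. When a new phase begins, discard the DAWG, index the window just
closed, and build a new DAWG from the $n$ characters of the preceding phase.
Indexes and DAWGs cost $O(n\log N)$ time per phase. They use $O(rn\log\sigma)$
bits plus $O(n)$ words that are reused in every phase.

Let $P=S[p..t]$ with $|P|\le n$, so that $P$ is a suffix of the open window. A
previous occurrence is one that ends before $t$. It lies inside the window of the
phase in which it ends, and all closed windows end before $t$. Hence $P$ has a
previous occurrence iff
\begin{itemize}
\item[(a)] the longest repeated suffix of the open window has length at least
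  $|P|$, or
\item[(b)] the interval of $P$ is nonempty in some closed window.
\end{itemize}
The DAWG decides (a). For (b), we compute and remember the interval of $P$ in every
closed window. One application of~\eqref{eq:step} gives it from the interval of the
empty string if $|P|=1$, and from that of the preceding query otherwise. This takes
$O(r\log\sigma)=O(\log N)$ time per query, and $O(r)$ words. The only exception is
a window closed since the preceding query. There we start from the empty string
and apply~\eqref{eq:step} $|P|\le n$ times, which happens at most once per window.
By~\eqref{eq:par}, all these costs are within the stated bounds.
\qed
\end{proof}

\subsection{Algorithm for $|P|>n$}

If a query $\Prev(p,t)$ is long, then the factor starting at $p$ has length at
least $n$. This happens for at most $N/n\le r$ values of $p$, so for each of them
we can afford a scan of the whole text. We use the Morris-Pratt algorithm
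(see~\cite{KMP}) with its shift table written in unary, the encoding that
Sadakane~\cite{Sadakane} uses for longest common prefix arrays. (Failure links in
a linear number of bits also appear in~\cite{Belazzougui}.)

\begin{lemma}\label{lem:long}
All long queries can be answered on-line in $O(N\log N)$ total time, using $O(N)$
bits besides the text.
\end{lemma}
\begin{proof}
Fix $p$. We show how to answer $\Prev(p,p),\Prev(p,p+1),\ldots$ in turn, in $O(N)$
total time and bits. We start this procedure at the first long query with this
$p$, let it catch up, and abandon it when $p$ changes. The total time is then
$O(rN)=O(N\log N)$.

Let $P_k=S[p..p+k-1]$, let $q(k)$ be its smallest period, and put $q(0)=1$. A
\emph{scan} has a state $(i,k)$ with $S[i..i+k-1]=P_k$, and makes steps
\[
  (i,k)\ \longmapsto\
  \begin{cases}
    (i,\ k+1) & \text{if } S[i+k]=S[p+k],\\
    (i+q(k),\ \max\{0,k-q(k)\}) & \text{otherwise.}
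  \end{cases}
\]
A step of the second kind \emph{discards} the positions $j$ with $i\le j<i+q(k)$.
For each of them, $S[j..i+k]$ is not a prefix of $S[p..N]$: for $j=i$ because of
the mismatch, and for $j>i$ because $j-i$ is not a period of $P_k$.

We keep two scans. To answer $\Prev(p,t)$, put $\ell=t-p+1$ and resume them in this
order.
\begin{itemize}
\item The first, initially $(p+1,0)$, runs until $i+k=t+1$. (A step raises $i+k$ by
  $0$ or $1$.) Then $S[i..t]$ is a prefix of $P_\ell$. No $S[j..t]$ with $p<j<i$ is
  such a prefix, since $j$ was discarded by a step with $i+k\le t$. So we record
  $q(\ell)=i-p$. As $i>p$, this scan always has $k<\ell$, and needs only values of
  $q$ recorded earlier.
\item The second, initially $(1,0)$, runs until $k=\ell$. All its steps so far
  started with $k<\ell$, so it has discarded no occurrence of $P_\ell$. Thus
  $i\le p$ throughout, and it stops at the leftmost occurrence. We return $i$ if
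  $i<p$, and $\Nil$ otherwise.
\end{itemize}
Neither scan reads beyond $S[t]$. Every step increases $2i+k$, so there are $O(N)$
steps in all.

It remains to store $q$ in $O(N)$ bits. The function $q$ is nondecreasing, since a
period of $P_{k+1}$ is either $k+1$ or a period of $P_k$. So $g(k)=k+q(k)$ is
strictly increasing and at most $2N$. We record $q(k)$ by setting bit $g(k)$ in an
array of $2N$ bits, initially all zero except bit $g(0)=1$. Each scan keeps a
cursor at $g(k)$, which gives $q(k)=g(k)-k$. When $k$ changes, the cursor walks bit
by bit over the corresponding number of ones. A step of the second kind, from $k$
to $k'$, moves it left by
\[
  (k-k')+(q(k)-q(k'))\le 2q(k),
\]
while $i$ grows by $q(k)$. Each cursor therefore travels at most $2N$ to the left
in total, and hence at most $4N$ to the right.
\qed
\end{proof}

\subsection{Retrieving a Previous Occurrence of $P$}

Only the positions for short queries are still missing. We obtain them by the usual
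sampling of the FM-index~\cite{FM}.

\begin{lemma}\label{lem:locate}
The structure of Lemma~\ref{lem:short} can be extended, within the same bounds, to
return a previous occurrence whenever one exists.
\end{lemma}
\begin{proof}
In case (a), the DAWG gives the end of an earlier occurrence of the longest
repeated suffix, and $P$ ends there too. In case (b), let $(x,y]$ be a nonempty
interval of $P$ in a closed window of length $m$. Then $P$ ends at position $A[y]$
of that window, so it suffices to recover $A[y]$.

When building the index, mark the rows $i$ for which $r$ divides $A[i]$ in a bit
array with rank support, and store their values $A[i]$ in row order. This adds
$O(n+(n/r+1)\log N)=O(n\log\sigma)$ bits per window. Starting from $i=y$, repeat
$i\gets F(L[i],i)$ until row $i$ is marked. By~\eqref{eq:next}, each step increases
$A[i]$ by one modulo $m+1$. Since the value $0$ is marked, we stop after $d<r$
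steps. One rank query now finds the stored value $A[i]$, and
$A[y]=(A[i]-d)\bmod(m+1)$. This takes $O(r\log\sigma)=O(\log N)$ time per query.
\qed
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
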